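# Sharp limit theorems for functionals on the facets of nested random tessellations

Claude

*Autonomous unpublished manuscript*

We subdivide each cell of a stationary tessellation $X$ of $\mathbb R^d$ by an independent copy of a tessellation $X_0$ and measure, in a convex window $\varrho W$, the total $(k-1)$-volume induced on the $k$-faces of the cells. Heinrich, Schmidt and Schmidt gave sufficient conditions for the asymptotic normality of this functional. We obtain necessary and sufficient ones. For ergodic $X$, our criterion needs neither isotropy nor conditions on the diameters or the incidences of the cells, and an example shows that the one remaining moment assumption has the optimal exponent. For motion-invariant $X_0$, we find the exact order of the Kolmogorov distance to the normal law when $X$ is a Poisson hyperplane tessellation (PHT). The critical tail exponent turns out to be $2d/(2d-1)$ rather than $2$. When $X$ is a Poisson–Voronoi tessellation (PVT), a second moment is necessary and sufficient for the central limit theorem, and a third moment for the rate $\varrho^{-d/2}$.

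## 1. Introduction

Let $X=\{\Xi_n\}_{n\ge1}$ be a stationary random tessellation of $\mathbb R^d$ with convex cells. Independently of $X$, let $X_1,X_2,\dots$ be independent copies of a stationary tessellation $X_0$. Subdividing $\Xi_n$ by $X_n$ gives the $X/X_0$-nesting. Fix $1\le k\le d-1$ and a convex body $W$ with the origin in its interior, and put $W_\varrho=\varrho W$. We study, as $\varrho\to\infty$,

$$Z_\varrho=\sum_{n\ge1}\vartheta_n(W_\varrho),\qquad \vartheta_n(\cdot)=\nu_{k-1}\big(X_n^{(d-1)}\cap\Xi_n^{(k)}\cap\cdot\big).\tag{1.1}$$

Here $\nu_j$ is $j$-dimensional Hausdorff measure, $X_n^{(d-1)}$ is the union of the cell boundaries of $X_n$, and $\Xi_n^{(k)}$ is the union of the $k$-faces of $\Xi_n$. In the plane, $Z_\varrho$ counts T-crossings. We write $M_\varrho=\mathbb E(Z_\varrho\mid X)$ and

$$\xi=\nu_{k-1}\big(X_0^{(d-1)}\cap([0,1]^k\times\{0\}^{d-k})\big).$$

Heinrich, Schmidt and Schmidt [9] proved two central limit theorems (CLTs) for $Z_\varrho$, both for motion-invariant $X_0$. Their Theorem 4.1 treats a PHT $X$ observed in a ball, assuming $\mathbb E\xi^2<\infty$. Their Theorem 5.1 treats ergodic $X$. It assumes a CLT for $M_\varrho$ with convergence of variances (Condition G), constant incidence numbers (Condition F), a $d$th moment for the diameter of the typical cell, and two second-moment conditions.

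We sharpen both theorems. For a PHT and any convex window, the Kolmogorov distance of the standardized $Z_\varrho$ from the normal law has the exact order

$$\min\Big\{1,\ \varrho^{-1/2}+\varrho^{1/2}\,\mathbb E\big[\xi\min(1,\xi\varrho^{1/2-d})\big]\Big\}.\tag{1.2}$$

In particular, the CLT holds if and only if $t^{2d/(2d-1)}\mathbb P(\xi>t)\to0$.

For ergodic $X$ and arbitrary stationary $X_0$, two conditions suffice: a second moment for the contribution of the typical cell, and a CLT for $M_\varrho$. Both are also necessary, provided that the conditional mean of this contribution is square integrable. We show by an example that the natural criterion without this proviso is false. For a PVT, we obtain two-sided bounds analogous to (1.2).

Rates are known for the conditional mean $M_\varrho$. In the hyperplane case, the CLT of [8] was quantified in [5, 14, 16], and the Voronoi case is treated in [12]. For $Z_\varrho$ with a PVT, the closest results are general theorems on marked Poisson processes. These require moments of order at least four for the rate $|W_\varrho|^{-1/2}$ (cf. [11, 19]). Under moments of order $2+\epsilon$, the method of [18] yields $|W_\varrho|^{-\epsilon/(2+\epsilon)}$, whereas Theorem 6.1 below gives $|W_\varrho|^{-\epsilon/2}$ for $0<\epsilon\le1$. Lower bounds for Poisson functionals in the Wasserstein distance appear in [1]. Our two-sided bounds are modelled on those for independent summands (cf. [7]). For $d=2$, the rate $\varrho^{-1/2}$ in (1.2) requires the tail exponent $5/3$, which is also the critical exponent for $U$-statistics of degree two [2]. We take the idea of conditioning on $X$ from [9], and a monotonicity argument in Stein's method from [17] (see [10] for its Poisson version).

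Section 2 fixes notation and collects the results we quote. Section 3 contains moment estimates for the two Poisson models. Hyperplane tessellations are treated in Section 4 and general initial tessellations in Section 5. Section 6 deals with the PVT and the counterexample.

## 2. Preliminaries

We write $A\lesssim B$ if $A\le cB$ for all large $\varrho$, where $c$ may depend on $d$, $k$, $W$ and the laws of $X$ and $X_0$. We write $A\asymp B$ if also $B\lesssim A$. Conditioning on $X$ is indicated by $\mathbb E_X$ and $\operatorname{Var}_X$. Further, $|\cdot|$ is volume, $\mathcal N$ is a standard normal variable, and $d_K$ is the Kolmogorov distance.

### 2.1. Random tessellations and typical cells

We refer to [15] for background. Let $X$ have cell intensity $\gamma\in(0,\infty)$, cell centroids $\alpha(\Xi_n)$ and typical cell $\Xi^*$, taken independent of $X_0$. For a polytope $C$, put $t(C)=\nu_{k-1}(X_0^{(d-1)}\cap C^{(k)})$, and define

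$$\vartheta^*=t(\Xi^*),\qquad m^*=\mathbb E(\vartheta^*\mid\Xi^*),\qquad \tau_0^2=\gamma\,\mathbb E(\vartheta^*-m^*)^2 .$$

We always assume $\mathbb E\vartheta^*<\infty$, which just means that $\mathbb EZ_\varrho<\infty$. If $X_0$ is motion-invariant, then

$$\mathbb E_X\vartheta_n(B)=\lambda_0\,\nu_k(\Xi_n^{(k)}\cap B),\qquad\lambda_0=\mathbb E\xi .\tag{2.1}$$

Suppose that a finite measure $\zeta_C$ is assigned to each polytope $C$ in a translation covariant way. By Campbell's theorem, the stationary random measure $\zeta=\sum_n\zeta_{\Xi_n}$ has intensity $\gamma\,\mathbb E\zeta_{\Xi^*}(\mathbb R^d)$. Put $\bar\zeta=\mathbb E(\zeta([0,1)^d)\mid\mathcal I)$, where $\mathcal I$ is the $\sigma$-algebra of shift-invariant events of $X$. If the intensity is finite, the spatial ergodic theorem ([4], Section 12.2) states that

$$\zeta(W_\varrho)/|W_\varrho|\to\bar\zeta\qquad\text{a.s.}\tag{2.2}$$

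For a translation invariant $q\ge0$ and $\zeta_C=q(C)\delta_{\alpha(C)}$, we write $\langle q\rangle=\bar\zeta$. Finally, let $\tau_X^2=\langle\operatorname{Var}t(\cdot)\rangle\in[0,\infty]$. Then $\mathbb E\tau_X^2=\tau_0^2$, and $\tau_X=\tau_0$ a.s. if $X$ is ergodic.

### 2.2. Poisson tessellations

Let $\eta$ be a Poisson process with intensity measure $\mu$. Put $D_xY=Y(\eta+\delta_x)-Y(\eta)$ and let $I_i$ denote the $i$-fold Wiener–Itô integral. We use Mecke's formula, the Poincaré inequality $\operatorname{Var}Y\le\int\mathbb E(D_xY)^2\mu(\mathrm dx)$, and the identity $\mathbb E[I_2(h)Y]=\int h\,\mathbb ED^2Y\,\mathrm d\mu^2$ for symmetric $h\in L^2(\mu^2)$ and $Y\in L^2$ ([13], Chapters 4 and 18).

A PVT is generated by a stationary Poisson process of nuclei. For a PHT, $\eta$ consists of hyperplanes $\{x:\langle x,v\rangle=p\}$ and $\mu=\lambda\,\mathrm dp\,\Theta(\mathrm dv)$, where $\lambda>0$ and the support of the orientation distribution $\Theta$ spans $\mathbb R^d$.

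In the hyperplane case, let $U=\sum u(H_1,\dots,H_j)$, summed over $j$-tuples of distinct hyperplanes of $\eta$. Assume that $u$ is symmetric, that $|u|\le A$, and that $u$ vanishes unless all its arguments hit $W_\varrho$. By [14], Section 3,

$$U-\mathbb EU=\sum_{i=1}^jI_i(u_i),\qquad u_i=\binom ji\int u\,\mathrm d\mu^{j-i}.$$

The hyperplanes hitting $W_\varrho$ have measure $O(\varrho)$, so

$$|u_i|\lesssim A\varrho^{j-i},\qquad\|I_i(u_i)\|_2\lesssim A\varrho^{j-i/2}.\tag{2.3}$$

### 2.3. Normal approximation

Put

$$\psi_1(y)=\min(y^2,|y|),\qquad\psi_2(y)=\min(|y|^3,y^2).$$

Both functions increase with $|y|$ and satisfy $\psi(cy)\le c^3\psi(y)$ for $c\ge1$. Hence $\psi(\sum_{i\le J}y_i)\le J^3\sum_{i\le J}\psi(y_i)$.

For independent centred variables $y_n$ with total variance $V>0$, the Berry–Esseen inequality in the form of [6] (see also [3], Chapter 3) states that, with an absolute constant $c$,

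$$d_K\Big(\sum_ny_n,\sqrt V\mathcal N\Big)\le c\sum_n\mathbb E\psi_2(y_n/\sqrt V).\tag{2.4}$$

Let $\varphi$ be the standard normal density. The functions $e^{-x^2/2}$ and $xe^{-x^2/2}$ have total variation less than $3$. Thus, for any random variables $Y$ and $Y'$,

$$\Big|\int s^l\varphi(s)\big(\mathbb Ee^{\mathrm isY}-\mathbb Ee^{\mathrm isY'}\big)\,\mathrm ds\Big|\le3\,d_K(Y,Y'),\qquad l=0,1.\tag{2.5}$$

The measure $\Gamma(\mathrm ds)=\sqrt2\,\varphi(s)e^{-s^2/2}\mathrm ds$ is the centred normal law with variance $1/2$, and

$$\int e^{\mathrm isy}\,\Gamma(\mathrm ds)=e^{-y^2/4},\qquad\int se^{\mathrm isy}\,\Gamma(\mathrm ds)=\frac{\mathrm iy}2e^{-y^2/4}.\tag{2.6}$$

By $O_s(x)$ we mean a quantity bounded in modulus by $x$ times a fixed polynomial in $|s|$.

## 3. Moment estimates for Poisson tessellations

In this section, $X$ is a PHT or a PVT, and $X_0$ is motion-invariant with $0<\lambda_0<\infty$. Let $b=b_\varrho$ satisfy $b\asymp\varrho^{d-1/2}$ for a PHT and $b\asymp\varrho^{d/2}$ for a PVT. For a polytope $C$ with $N(C)$ facets, put $w(C)=1+\operatorname{diam}C+N(C)$.

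**Lemma 3.1.** *Fix $q\ge0$. Uniformly over measurable functions $G$ with $|G(C)|\le w(C)^q\mathbb 1\{C\cap W_\varrho\ne\emptyset\}$, we have*

$$\mathbb E\sum_n|G(\Xi_n)|\lesssim\varrho^d,\qquad\operatorname{Var}\sum_nG(\Xi_n)\lesssim b^2.$$

**Proof.** Write $\Sigma_G=\sum_nG(\Xi_n)$, and first let $X$ be a PHT. Choose small neighbourhoods of $d$ linearly independent directions in the support of $\Theta$. With probability $1-O(e^{-cr})$, each neighbourhood supplies one hyperplane with $p\in(\sqrt d,r]$ and one with $p\in[-r,-\sqrt d)$. These hyperplanes enclose all cells meeting $[0,1]^d$ in a ball of radius $O(r)$. The number of such cells and their numbers of facets are polynomially bounded in the number of hyperplanes hitting this ball. Hence, for every $q$ and every unit lattice cube $Q$, the variable

$$Y_q(Q)=\sum_{\Xi_n\cap Q\ne\emptyset}w(\Xi_n)^q$$

has all moments. This gives the first bound.

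Adding a hyperplane $H$ splits each cell $C$ cut by $H$ into two cells with $w\le2w(C)$. A cell meeting both $Q$ and $W_\varrho$ has $w\ge1+\operatorname{dist}(Q,W_\varrho)$. Therefore

$$|D_H\Sigma_G|\lesssim\sum_{Q\cap H\ne\emptyset}(1+\operatorname{dist}(Q,W_\varrho))^{-d-1}\,Y_{q+d+1}(Q).$$

By Minkowski's inequality, $\|D_H\Sigma_G\|_2\lesssim\varrho^{d-1}(1+\operatorname{dist}(H,W_\varrho))^{-1}$. The Poincaré inequality now gives $\operatorname{Var}\Sigma_G\lesssim\varrho^{2d-1}$.

For a PVT, let $R_x$ be the least integer $r\ge d$ such that every ball of radius $r$ centred in $B(x,4r)$ contains a nucleus. Then $\mathbb P(R_x>r)=O(e^{-cr^d})$, so $N_x=R_x+\eta(B(x,4R_x))$ has all moments. A cell meeting $B(x,R_x)$ has its nucleus $y$ in $B(x,2R_x)$. By convexity it lies in $B(y,R_x)$, so the nuclei of its neighbours lie in $B(x,4R_x)$. There are thus at most $N_x$ such cells, each with $w\le3N_x$, and the first bound follows.

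If $x$ is inserted as a nucleus, its cell lies in $B(x,R_x)$, and only cells meeting this ball change. Hence

$$|D_x\Sigma_G|\lesssim N_x^{q+1}\,\mathbb 1\{\operatorname{dist}(x,W_\varrho)\le3R_x\},$$

and the Poincaré inequality gives $\operatorname{Var}\Sigma_G\lesssim\varrho^d$. $\square$

Put $y_n=(\vartheta_n(W_\varrho)-\mathbb E_X\vartheta_n(W_\varrho))/b$ and decompose

$$F=\frac{Z_\varrho-\mathbb EZ_\varrho}b=T+S,\qquad T=\frac{M_\varrho-\mathbb EM_\varrho}b,\qquad S=\sum_ny_n.$$

Given $X$, the $y_n$ are independent and centred. Define

$$\Lambda=\mathbb E\sum_{\Xi_n\cap W_\varrho\ne\emptyset}\delta_{y_n},\qquad a(s)=\int(1-e^{\mathrm isy}+\mathrm isy)\,\Lambda(\mathrm dy),\qquad\Delta=\varrho^d\,\mathbb E\psi_1(\xi/b).$$

**Lemma 3.2.** *Let $\psi\in\{\psi_1,\psi_2\}$. Then*

$$\mathbb E_X\psi(y_n)\lesssim w(\Xi_n)^{8d}\,\mathbb E\psi(\xi/b),\qquad\int\psi\,\mathrm d\Lambda\lesssim\varrho^d\,\mathbb E\psi(\xi/b).\tag{3.1}$$

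*If a fixed function $\tilde\psi$ satisfies $|\tilde\psi|\lesssim\psi$ on $\mathbb R$ and $\tilde\psi\gtrsim\psi$ on $[0,\infty)$, then*

$$\varrho^d\,\mathbb E\psi(\xi/b)\lesssim\Big|\int\tilde\psi\,\mathrm d\Lambda\Big|+\varrho^d\psi(1/b).\tag{3.2}$$

**Proof.** Each $k$-face is an intersection of $d-k$ facets. Hence $\Xi_n^{(k)}$ can be covered by $J\le w(\Xi_n)^{2d}$ unit $k$-cubes. By motion-invariance, $\vartheta_n(W_\varrho)$ is at most a sum of $J$ variables distributed as $\xi$. Consequently,

$$\mathbb E_X\psi(y_n)\le J^4\,\mathbb E\psi(\xi/b)+J^3\psi(\lambda_0/b).$$

Since $\mathbb P(\xi\ge\lambda_0)>0$, we have $\psi(\lambda_0/b)\lesssim\mathbb E\psi(\xi/b)$. Together with Lemma 3.1, this proves (3.1). Moreover, $y_n\ge-J\lambda_0/b$, so

$$\int_{y<0}\psi\,\mathrm d\Lambda\lesssim\varrho^d\psi(1/b).\tag{3.3}$$

Choose $r,R>0$ such that, with positive probability, $w(\Xi^*)\le R$ and some $k$-face of $\Xi^*$ contains a $k$-cube of side $r$. The expected number of such cells inside $W_\varrho$ is of order $\varrho^d$. A unit $k$-cube is covered by a bounded number of cubes of side $r$, so each of these cells satisfies

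$$\mathbb E\psi(\xi/b)\lesssim\mathbb E_X\psi(\vartheta_n(W_\varrho)/b)\lesssim\mathbb E_X\psi(y_n)+\psi(1/b).$$

Summing over these cells and using (3.3) gives (3.2). $\square$

The next lemma is a conditional version of the classical method of accompanying infinitely divisible laws.

**Lemma 3.3.** *We have $\mathbb Ee^{\mathrm isF}=e^{-a(s)}\,\mathbb Ee^{\mathrm isT}+O_s(\Delta b\varrho^{-d})$, and $\Delta b\varrho^{-d}\to0$.*

**Proof.** Put $\phi_n=\mathbb E_Xe^{\mathrm isy_n}$ and $A=\sum_n(1-\phi_n)$, so that $\mathbb EA=a(s)$. By (3.1),

$$|1-\phi_n|\le(1+s^2)\,\mathbb E_X\psi_1(y_n)\lesssim(1+s^2)\,w(\Xi_n)^{8d}\Delta\varrho^{-d}.$$

Since $\operatorname{Re}(1-\phi_n)\ge0$, we have

$$\Big|\prod_n\phi_n-e^{-a(s)}\Big|\le\sum_n|1-\phi_n|^2+|A-\mathbb EA|.$$

By Lemma 3.1, the right-hand side has expectation $O_s(\Delta^2\varrho^{-d}+\Delta b\varrho^{-d})$. The first term is absorbed by the second, because $\Delta\le\lambda_0\varrho^d/b\lesssim b$. As $T$ is a function of $X$, the first assertion follows. Finally, $\Delta b\varrho^{-d}=\mathbb E[\xi\min(1,\xi/b)]\to0$ by dominated convergence. $\square$

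## 4. The exact rate of convergence on the facets of a stationary PHT

Let $X$ be a PHT and put $j=d-k$. Each $k$-face belongs to $2^j$ cells. By (2.1), $M_\varrho$ is therefore a $U$-statistic of order $j$ with kernel

$$u(H_1,\dots,H_j)=\frac{2^j\lambda_0}{j!}\,\nu_k(H_1\cap\dots\cap H_j\cap W_\varrho),$$

and $u\lesssim\varrho^k$ almost everywhere. By scaling, $\int u_1^2\,\mathrm d\mu=\sigma^2\varrho^{2d-1}$ with a constant $\sigma>0$. By (2.3), $\sigma^2=\lim\varrho^{1-2d}\operatorname{Var}M_\varrho$. We take $b=\sigma\varrho^{d-1/2}$.

**Theorem 4.1.** *Let $X$ be a stationary PHT and let $X_0$ be motion-invariant with $0<\mathbb E\xi<\infty$. Then*

$$\delta_\varrho:=d_K\Big(\frac{Z_\varrho-\mathbb EZ_\varrho}{\sigma\varrho^{d-1/2}},\mathcal N\Big)\asymp\min\Big\{1,\ \varrho^{-1/2}+\varrho^{1/2}\,\mathbb E\big[\xi\min(1,\xi\varrho^{1/2-d})\big]\Big\}.$$

**Proof.** Put $\varepsilon=\varrho^{-1/2}+\Delta$. We must show that $\delta_\varrho\asymp\min(1,\varepsilon)$.

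Let $g=u_1/b$ and $g_2=u_2/b$, with $g_2=0$ if $j=1$. Put $T_1=I_1(g)$ and $T_2=I_2(g_2)$. By (2.3) and scaling,

$$\begin{gathered}0\le g\lesssim\varrho^{-1/2},\qquad0\le g_2\lesssim\varrho^{-3/2},\qquad\int g^2\,\mathrm d\mu=1,\qquad\int g^3\,\mathrm d\mu\asymp\varrho^{-1/2},\\ \|T_2\|_2\lesssim\varrho^{-1/2},\qquad\|T-T_1-T_2\|_2\lesssim\varrho^{-1}.\end{gathered}\tag{4.1}$$

*Upper bound.* Fix $z\in\mathbb R$ and let $f$ be the bounded solution of Stein's equation

$$f'(y)-yf(y)=\mathbb 1\{y\le z\}-\mathbb P(\mathcal N\le z).$$

By [3], Lemma 2.3, we have $0\le f\le1$ and $|f'|\le1$, and $yf(y)$ is increasing with $|yf(y)|\le1$. Thus $\chi(y)=yf(y)-\mathbb 1\{y\le z\}$ is increasing, $|\chi|\le2$, and $|f'(x)-f'(y)|\le|\chi(x)-\chi(y)|$. It follows that

$$|f(x)-f(y)-(x-y)f'(y)|\le(x-y)(\chi(x)-\chi(y)).\tag{4.2}$$

Given $X$, the variable $y_n$ is centred and independent of $F-y_n$. Hence

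$$|\mathbb ESf(F)|=\Big|\mathbb E\sum_ny_n\big(f(F)-f(F-y_n)\big)\Big|\le\int\psi_1\,\mathrm d\Lambda\lesssim\Delta.\tag{4.3}$$

Let $F^H$ be the value of $F$ after a hyperplane $H$ is added, and let $F_H$ be its value after $H\in\eta$ is removed. In both operations, unchanged cells keep their component tessellations and new cells receive independent ones. This coupling is symmetric in the two tessellations involved. Mecke's formula therefore gives

$$\int\mathbb E\Psi(H,F,F^H)\,\mu(\mathrm dH)=\mathbb E\sum_{H\in\eta}\Psi(H,F_H,F).\tag{4.4}$$

All uses of (4.4) below are integrable, since $g$ is bounded with support of finite measure and $\mathbb E_X|S|\le2M_\varrho/b$.

Let $\mathbb E'$ denote expectation over the new component tessellations only, and put

$$B^+=\int g(H)\,\mathbb E'(F^H-F)\,\mu(\mathrm dH),\qquad B^-=\sum_{H\in\eta}g(H)\,\mathbb E'(F-F_H).$$

By (4.4), $\mathbb ET_1f(F)=\int g(H)\,\mathbb E[f(F^H)-f(F)]\,\mu(\mathrm dH)$. Applying (4.2) and then (4.4) again, we obtain

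$$\begin{aligned}|\mathbb ET_1f(F)-\mathbb EB^+f'(F)|&\le\int g(H)\,\mathbb E\big[(F^H-F)(\chi(F^H)-\chi(F))\big]\,\mu(\mathrm dH)\\&=\mathbb E\big[\chi(F)(B^--B^+)\big].\end{aligned}$$

Together with Stein's equation, (4.1) and (4.3), this yields

$$\delta_\varrho\lesssim\mathbb E|B^+-1|+\mathbb E|B^--1|+\varepsilon.\tag{4.5}$$

The new cells contribute centred terms to $S$, and these vanish under $\mathbb E'$. Hence $B^\pm=B_0^\pm\mp\sum_nc_n^\pm y_n$, where

$$B_0^+=\int g(H)\,D_HT\,\mu(\mathrm dH),\qquad B_0^-=\sum_{H\in\eta}g(H)\big(T(\eta)-T(\eta-\delta_H)\big).$$

Here $c_n^+$ is the integral of $g$ over the hyperplanes cutting $\Xi_n$, and $c_n^-$ is the sum of $g$ over the hyperplanes carrying a facet of $\Xi_n$.

The variables $B_0^+$ and $B_0^-$ are $U$-statistics of orders $j-1$ and $j$, with kernels of size $O(\varrho^{1-j})$ and $O(\varrho^{-j})$, respectively. Since $\mathbb ED_HT=g(H)$, both have mean $\int g^2\,\mathrm d\mu=1$. By (2.3), $\mathbb E|B_0^\pm-1|\lesssim\varrho^{-1/2}$.

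The weights $c_n^\pm$ are functions of $X$ and satisfy $0\le c_n^\pm\lesssim\varrho^{-1/2}w(\Xi_n)$. Split $y_n$ into its conditionally centred parts on $\{|y_n|\le1\}$ and $\{|y_n|>1\}$. Lemmas 3.1 and 3.2 give

$$\mathbb E\Big|\sum_nc_n^\pm y_n\Big|\le\Big(\mathbb E\sum_n(c_n^\pm)^2\psi_1(y_n)\Big)^{1/2}+2\,\mathbb E\sum_nc_n^\pm\psi_1(y_n)\lesssim\varrho^{-1/2}(\sqrt\Delta+\Delta).$$

The right-hand side is $O(\varepsilon)$, so (4.5) proves that $\delta_\varrho\lesssim\varepsilon$.

*Lower bound.* We show that the skewness of $T$ and the tail of $\xi$ cause errors of the same sign. We have

$$\mathbb Ee^{\mathrm isT_1}=\exp\int(e^{\mathrm isg}-1-\mathrm isg)\,\mathrm d\mu,\qquad\mathbb ET_2e^{\mathrm isT_1}=\mathbb Ee^{\mathrm isT_1}\int g_2\,(e^{\mathrm isg}-1)^{\otimes2}\,\mathrm d\mu^2.$$

By (4.1), $\mathbb Ee^{\mathrm isT}=\mathbb E[e^{\mathrm isT_1}(1+\mathrm isT_2)]+O_s(\varrho^{-1})$. Taylor expansion gives

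$$\mathbb Ee^{\mathrm isT}=e^{-s^2/2}(1-\mathrm is^3K)+O_s(\varrho^{-1}),\qquad K=\frac16\int g^3\,\mathrm d\mu+\int g_2\,g^{\otimes2}\,\mathrm d\mu^2\asymp\varrho^{-1/2}.\tag{4.6}$$

Suppose that $\delta_\varrho/\min(1,\varepsilon)\to0$ along some sequence $\varrho\to\infty$, to which we now restrict. Then $F$ converges in distribution to $\mathcal N$. By Lemma 3.3 and (4.6), $e^{-a(s)}\to1$ uniformly on $[0,1]$. Since $a$ is continuous and $a(0)=0$, it follows that $a\to0$ uniformly on $[0,1]$. Apply (3.2) with $\psi=\psi_1$ and

$$\tilde\psi(y)=\int_0^1(1-\cos sy+sy-\sin sy)\,\mathrm ds.$$

Here $\int\tilde\psi\,\mathrm d\Lambda=\int_0^1(\operatorname{Re}a+\operatorname{Im}a)\,\mathrm ds\to0$ and $\varrho^d\psi_1(1/b)\lesssim\varrho^{-1}$. Hence $\Delta\to0$, and so $\varepsilon\to0$.

Since $a(s)=O_s(\Delta)$ and $\operatorname{Re}a\ge0$, Lemma 3.3 and (4.6) give

$$e^{-s^2/2}-\mathbb Ee^{\mathrm isF}=e^{-s^2/2}\big(a(s)+\mathrm is^3K\big)+O_s(\varepsilon^2).$$

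Insert this into (2.5), and add the real part for $l=0$ to the imaginary part for $l=1$. By (2.6),

$$\Big|\int\Big(1+\frac y2\Big)\big(1-e^{-y^2/4}\big)\,\Lambda(\mathrm dy)+\frac34K\Big|\lesssim\delta_\varrho+\varepsilon^2.$$

By (3.3), the negative half-line contributes $O(\varrho^{-1})=O(\varepsilon^2)$. On $[0,\infty)$, the integrand is comparable to $\psi_1$. As $K\gtrsim\varrho^{-1/2}$, (3.2) yields $\varepsilon\lesssim\delta_\varrho+\varepsilon^2$. This contradicts $\varepsilon\to0$ and $\delta_\varrho/\varepsilon\to0$. $\square$

**Corollary 4.2.** *Under the assumptions of Theorem 4.1,*

$$\frac{Z_\varrho-\mathbb EZ_\varrho}{\varrho^{d-1/2}}\xrightarrow{\ \mathrm d\ }\sigma\mathcal N\quad\Longleftrightarrow\quad\lim_{t\to\infty}t^{2d/(2d-1)}\,\mathbb P(\xi>t)=0.$$

*For $0<\kappa\le1/2$, we have $\delta_\varrho=O(\varrho^{-\kappa})$ if and only if $\mathbb P(\xi>t)=O(t^{-(2d+2\kappa)/(2d-1)})$.*

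**Proof.** We have $\varrho\asymp b^{2/(2d-1)}$ and

$$\mathbb P(\xi>b)\le\mathbb E\psi_1(\xi/b)=\frac2{b^2}\int_0^bt\,\mathbb P(\xi>t)\,\mathrm dt+\frac1b\int_b^\infty\mathbb P(\xi>t)\,\mathrm dt.$$

All the tail exponents in the statement lie in $(1,2)$. The tail conditions are therefore equivalent to $\Delta\to0$ and $\Delta=O(\varrho^{-\kappa})$, respectively. $\square$

Taking $W$ to be a ball and $\mathbb E\xi^2<\infty$ recovers the CLT in Theorem 4.1 of [9]. Heavy tails of $\xi$ occur, for instance, when $X_0$ is a PHT with random intensity.

## 5. CLTs on the facets of an arbitrary stationary tessellation

We return to the setting of Section 2.1. For arbitrary constants $a_\varrho$, put

$$U_\varrho=\frac{Z_\varrho-M_\varrho}{|W_\varrho|^{1/2}},\qquad V_\varrho=\frac{M_\varrho-a_\varrho}{|W_\varrho|^{1/2}},\qquad\text{so that}\qquad U_\varrho+V_\varrho=\frac{Z_\varrho-a_\varrho}{|W_\varrho|^{1/2}}.$$

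Constants are regarded as normal variables.

**Theorem 5.1.** *Let $X$ and $X_0$ be stationary tessellations.*

(i) *If $\mathbb E(\vartheta^*)^2<\infty$, then almost surely $\mathbb E_Xe^{\mathrm isU_\varrho}\to e^{-s^2\tau_X^2/2}$ for all $s$.*

(ii) *If $U_\varrho+V_\varrho$ is tight along some sequence $\varrho\to\infty$, then $\tau_X<\infty$ almost surely.*

(iii) *Let $X$ be ergodic and $\mathbb E(m^*)^2<\infty$. Then $(Z_\varrho-a_\varrho)/|W_\varrho|^{1/2}$ converges in distribution if and only if $\tau_0<\infty$ and $V_\varrho$ converges in distribution to some $V$. In this case,*

$$(U_\varrho,V_\varrho)\xrightarrow{\ \mathrm d\ }(\tau_0\mathcal N,V)$$

*with independent components, and the limit $\tau_0\mathcal N+V$ is normal if and only if $V$ is normal.*

**Proof.** Fix $R\in\mathbb N$ and choose $c$ such that $B(0,1/c)\subset W$. A cell of diameter at most $R$ lies in $W_\varrho$ if its centroid lies in $W_{\varrho-cR}$. It misses $W_\varrho$ if its centroid lies outside $W_{\varrho+cR}$. By (2.2), the number of centroids between these two windows is $o(|W_\varrho|)$ almost surely.

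(i) Put $t_n=\vartheta_n(\mathbb R^d)$ and $A_n=\{\operatorname{diam}\Xi_n\le R,\ t_n\le R\}$. Let $A$ be the corresponding event for a fixed polytope $C$ and $t(C)$. Write $U_\varrho=U'+U''$, where $U'$ is formed from the conditionally centred variables $\vartheta_n(W_\varrho)\mathbb 1_{A_n}$.

Given $X$, these variables are independent and bounded by $R$. By the preceding paragraph and (2.2),

$$\operatorname{Var}_XU'\to\tau_R^2:=\langle\operatorname{Var}(t\mathbb 1_A)\rangle\qquad\text{a.s.}$$

Lindeberg's theorem gives $\mathbb E_Xe^{\mathrm isU'}\to e^{-s^2\tau_R^2/2}$ almost surely, for all $s$.

To control $U''$, we spread the second moment of each cell over its faces. The stationary random measure

$$\zeta_R(B)=\sum_n\mathbb E_X\big[t_n\mathbb 1_{A_n^c}\,\vartheta_n(B)\big]$$

has intensity $\gamma\,\mathbb E[(\vartheta^*)^2\mathbb 1\{\operatorname{diam}\Xi^*>R\text{ or }\vartheta^*>R\}]$, which tends to $0$ as $R\to\infty$. Since $\vartheta_n(W_\varrho)^2\le t_n\vartheta_n(W_\varrho)$, we get

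$$\operatorname{Var}_XU''\le\zeta_R(W_\varrho)/|W_\varrho|\to\bar\zeta_R\qquad\text{a.s.}$$

By the triangle inequality in $L^2$, we also have $|\tau_R-\tau_X|^2\le\langle\mathbb E(t^2\mathbb 1_{A^c})\rangle$. This bound and $\bar\zeta_R$ both decrease in $R$, and their means tend to $0$. Both therefore tend to $0$ almost surely. Letting $R\to\infty$ proves (i).

(ii) Let $\tilde t(C)$ be the difference of two independent copies of $t(C)$, and put

$$q_R(C)=\mathbb 1\{\operatorname{diam}C\le R\}\,\mathbb E\big[\tilde t(C)^2\,\mathbb 1\{|\tilde t(C)|\le R\}\big].$$

We use $1-\cos x\ge x^2/3$ for $|x|\le1$. For fixed $s$ and large $\varrho$, every cell $\Xi_n\subset W_\varrho$ then satisfies

$$\big|\mathbb E_X\exp\{\mathrm is\,\vartheta_n(W_\varrho)/|W_\varrho|^{1/2}\}\big|^2\le\exp\{-s^2q_R(\Xi_n)/(3|W_\varrho|)\}.$$

Multiply these inequalities, apply (2.2), and note that $\langle q_R\rangle\uparrow2\tau_X^2$. For $s\ne0$, we obtain

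$$\limsup_{\varrho\to\infty}\big|\mathbb Ee^{\mathrm is(U_\varrho+V_\varrho)}\big|\le\mathbb Ee^{-s^2\tau_X^2/3}\le\mathbb P(\tau_X<\infty).$$

Tightness forces the left-hand side to tend to $1$ as $s\to0$. This proves (ii).

(iii) By (ii), convergence implies $\tau_0<\infty$. So assume $\tau_0<\infty$. Then $\mathbb E(\vartheta^*)^2=\mathbb E(m^*)^2+\tau_0^2/\gamma<\infty$. Since $V_\varrho$ is a function of $X$, part (i) gives

$$\mathbb Ee^{\mathrm isU_\varrho+\mathrm is'V_\varrho}-e^{-s^2\tau_0^2/2}\,\mathbb Ee^{\mathrm is'V_\varrho}\to0\qquad\text{for all }s,s'.$$

Lévy's continuity theorem yields the equivalence (take $s=s'$) and the joint convergence. The last assertion follows from Cramér's decomposition theorem. $\square$

The condition $\mathbb E(\vartheta^*)^2<\infty$ is the second half of (3.5) in [9]. Theorem 5.1 of [9] therefore follows from (iii). Its assumptions of motion-invariance, Condition F, the diameter moment, the first half of (3.5) and the convergence of variances are not needed.

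## 6. Examples

### 6.1. Poisson–Voronoi tessellations

For a PVT and motion-invariant $X_0$, $M_\varrho$ is $\lambda_0(d-k+1)$ times the $k$-volume of the $k$-skeleton of $X$ in $W_\varrho$. By [12], Section 7.2, and scaling,

$$d_K\Big(\frac{M_\varrho-\mathbb EM_\varrho}{\sqrt{\operatorname{Var}M_\varrho}},\mathcal N\Big)\lesssim\varrho^{-d/2}.\tag{6.1}$$

**Theorem 6.1.** *Let $X$ be a stationary PVT and let $X_0$ be motion-invariant with $0<\mathbb E\xi<\infty$. If $\mathbb E\xi^2=\infty$, then $(Z_\varrho-a_\varrho)/\varrho^{d/2}$ is not tight for any choice of $a_\varrho$. If $\mathbb E\xi^2<\infty$, then $\operatorname{Var}Z_\varrho\asymp\varrho^d$, and $\delta_\varrho=d_K\big((Z_\varrho-\mathbb EZ_\varrho)/\sqrt{\operatorname{Var}Z_\varrho},\mathcal N\big)$ satisfies*

$$\delta_\varrho+\varrho^{-d/2}\asymp L_\varrho:=\mathbb E\big[\xi^2\min(1,\xi\varrho^{-d/2})\big].\tag{6.2}$$

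*In particular, $\delta_\varrho\to0$, and $\delta_\varrho=O(\varrho^{-d/2})$ if and only if $\mathbb E\xi^3<\infty$. For $k=1$, we have $\delta_\varrho\asymp L_\varrho$.*

**Proof.** The PVT is ergodic, and $\mathbb E(m^*)^2<\infty$ by Lemma 3.1. The comparison of cubes in the proof of Lemma 3.2 shows that $\mathbb E\xi^2=\infty$ implies $\mathbb E(\vartheta^*)^2=\infty$. Theorem 5.1(ii) then gives the first assertion.

Now let $\mathbb E\xi^2<\infty$. The covering in Lemma 3.2 gives $\operatorname{Var}_X\vartheta_n(W_\varrho)\lesssim w(\Xi_n)^{4d}$, so $\operatorname{Var}Z_\varrho\lesssim\varrho^d$ by Lemma 3.1. If $C$ has small diameter, then $t(C)$ vanishes with positive probability but has positive mean. The typical Voronoi cell is arbitrarily small with positive probability. Summing over small cells inside $W_\varrho$, we find that $\mathbb E\operatorname{Var}_XZ_\varrho\gtrsim\varrho^d$.

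We may therefore use Section 3 with $b^2=\operatorname{Var}Z_\varrho$. Then

$$\Delta\lesssim1,\qquad\varrho^d\,\mathbb E\psi_2(\xi/b)\asymp L_\varrho,\qquad\varrho^{-d/2}\lesssim L_\varrho\to0.$$

Put $v_X=\operatorname{Var}_XS$ and $v=\mathbb Ev_X\asymp1$. Then $\operatorname{Var}T=1-v$, and $\operatorname{Var}v_X\lesssim\varrho^{-d}$ by Lemma 3.1. Let $T'$ be centred normal with variance $1-v$, so that $d_K(T,T')\lesssim\varrho^{-d/2}$ by (6.1). We take $T'$ and $\mathcal N$ independent of each other and of the nesting.

Apply (2.4) conditionally on $X$, on the event $\{v_X\ge v/2\}$, and then replace $v_X$ by $v$. This gives

$$d_K(F,T+\sqrt v\,\mathcal N)\lesssim\int\psi_2\,\mathrm d\Lambda+\mathbb E|v_X-v|+\mathbb P(v_X<v/2)\lesssim L_\varrho.$$

Replacing $T$ by $T'$ proves that $\delta_\varrho\lesssim L_\varrho$.

For the lower bound, let $Y$ be an independent compound Poisson variable with characteristic function $e^{-a(s)}$. Then $T'+Y$ has characteristic function $e^{-s^2/2+r(s)}$, where

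$$r(s)=\int\Big(e^{\mathrm isy}-1-\mathrm isy+\frac{s^2y^2}2\Big)\Lambda(\mathrm dy)=O_s(L_\varrho).$$

The exponent has non-positive real part, so this characteristic function equals $e^{-s^2/2}(1+r(s))+O_s(L_\varrho^2)$. Apply (2.5) to the pairs $(F,\mathcal N)$ and $(T+Y,T'+Y)$, and use Lemma 3.3. We obtain

$$\Big|\int s^lr(s)\,\Gamma(\mathrm ds)\Big|\lesssim\delta_\varrho+\varrho^{-d/2}+L_\varrho^2,\qquad l=0,1.$$

By (2.6), the same bound holds for $|\int\tilde\psi\,\mathrm d\Lambda|$, where

$$\tilde\psi(y)=\Big(e^{-y^2/4}-1+\frac{y^2}4\Big)+\frac y2\big(1-e^{-y^2/4}\big).$$

Now (3.2) with $\psi=\psi_2$ gives $L_\varrho\lesssim\delta_\varrho+\varrho^{-d/2}+L_\varrho^2$. Since $L_\varrho\to0$, this proves (6.2).

The third-moment criterion follows from $\varrho^{d/2}L_\varrho\uparrow\mathbb E\xi^3$. If $k=1$, then $Z_\varrho$ is integer valued. By Chebyshev's inequality, it has an atom of mass $\gtrsim\varrho^{-d/2}$, so $\delta_\varrho\gtrsim\varrho^{-d/2}$. $\square$

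### 6.2. A planar nesting with long cells

Theorem 5.1(iii) suggests that $\tau_0<\infty$ and a CLT for $M_\varrho$ might always imply a CLT for $Z_\varrho$. This is false, even for motion-invariant $X_0$ and under Conditions F and G of [9].

**Theorem 6.2.** *Let $d=2$, $k=1$ and $W=\{|x_1|+|x_2|\le1\}$. There exist a stationary ergodic $X$ and a motion-invariant $X_0$ such that*

$$\mathbb E\xi^2<\infty,\qquad\tau_0<\infty,\qquad\operatorname{Var}M_\varrho=o(|W_\varrho|),\qquad\mathbb E(m^*)^p<\infty\ \text{ for all }0<p<2,$$

*but $(Z_\varrho-a_\varrho)/|W_\varrho|^{1/2}$ is not tight for any choice of $a_\varrho$.*

**Proof.** For $j\ge3$, put

$$n_j=2^{2^j},\qquad\ell_j=2^{n_j},\qquad L_j=n_j^{1/2}\ell_j,\qquad q_j=n_j^{15/4}/L_j.$$

Note that $\sum_jq_j<1$. The constants below do not depend on $j$.

*The initial tessellation.* Cut the plane into horizontal strips of height $1$, with a uniform vertical shift. Independently for each strip, choose $L=L_j$ with probability $q_j$, and $L=1$ with the remaining probability. Fill the strip with a uniformly shifted pattern of period $L+2$. One period consists of a $2\times1$ rectangle followed by two $L\times\frac12$ rectangles, one above the other.

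The resulting tessellation $X$ is stationary. It is ergodic, because the vertical translations act as the suspension of a Bernoulli shift. By (2.1), $m^*$ is proportional to the perimeter of $\Xi^*$. Its $p$th moment is finite for $p<2$, since $\sum_jq_jL_j^{p-1}<\infty$.

Count the lower boundary line as part of each strip. Over any horizontal interval of length $l$, a strip then carries edge length $2l+O(1)$, uniformly in $L$. Given the vertical shift, the edge length in $W_\varrho$ is thus a sum of $O(\varrho)$ independent terms of bounded variance. Its conditional mean is $2|W_\varrho|+O(1)$. Indeed, apart from $O(1)$ strips, the mean error of a strip is a fixed multiple of the slope $\pm2$ of the width of $W_\varrho$, so the errors in the upper and lower halves cancel. Hence $\operatorname{Var}M_\varrho=O(\varrho)$.

*The component tessellation.* Fix $j$ and omit it from the notation. Put $h=n^2$ and $P=\{h,2h,\dots,\ell/2\}+\ell\mathbb Z$. Let $e_1,\dots,e_n$ be unit vectors at angles $\omega+\pi i/n$, with $\omega$ uniform on $[0,2\pi)$. Let $z_1,\dots,z_n$ be independent and uniform on $[0,\ell)$. The $n$ families of lines $\{x:\langle x,e_i\rangle\in P+z_i\}$ form a motion-invariant tessellation $Y'$.

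Consider a segment of length $l$. Given $\omega$, the numbers of its crossings with the $n$ families are independent, each with variance $O(\min(l,\ell)^2/h^2+l/h)$. Their conditional means add up to $(2n/\pi+O(1))\,l/(2h)$. The total number of crossings therefore has variance

$$O\big(\min(l,\ell)^2/n^3+l/n+l^2/n^4\big).\tag{6.3}$$

Take an isotropic Poisson line tessellation whose crossings with a line have intensity $1/L_j$. Nest independent copies of $Y'$ in its cells, and call the result $Y_j$. The Poisson lines cut our segment into pieces of lengths $l_i$. The mean number of pieces is $1+l/L_j$, and $\mathbb E\sum l_i^2\le\min(l^2,2lL_j)$. Condition on the Poisson lines and apply (6.3) to each piece. The variance $v_j(l)$ of the number of crossings with $Y_j$ then satisfies

$$v_j(l)\lesssim\frac l{n_j}+\frac{l^2}{n_j^3}\quad(l>0),\qquad v_j(l)\lesssim\frac l{n_j}+\frac{lL_j}{n_j^4}\quad(l\ge L_j).$$

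Let $X_0$ be the superposition of independent tessellations $Y_j$, $j\ge3$. The edges of $Y_j$ meet a fixed ball with probability $O(1/n_j)$. By the Borel–Cantelli lemma, $X_0$ is a locally finite tessellation, and it is motion-invariant. Its crossing variance $v=\sum_jv_j$ is finite, so $\mathbb E\xi^2<\infty$. Since $n_{i+1}=n_i^2$, we have

$$\frac{v(L_i)}{L_i}\lesssim1+\sum_{j\le i}\frac{L_j}{n_j^4}+L_i\sum_{j>i}n_j^{-3}\lesssim\frac{L_i}{n_i^4}.$$

Treating the four sides of each rectangle separately, we find that

$$\tau_0^2\lesssim1+\sum_i\frac{q_i\,v(L_i)}{L_i}\lesssim1+\sum_in_i^{-1/4}<\infty.$$

*Failure of tightness.* Let $\varrho=\ell=\ell_j$ with $j$ large, and fix $0<s\le1$. Call a cell *good* if it is an $L_j\times\frac12$ rectangle in $\{|x_2|\le\varrho/2\}$ whose horizontal extent covers $[-\varrho,\varrho]$. The strips in this region contain good cells independently, each with probability at least $q_j/2$. With probability tending to $1$, there are therefore at least $cq_j\varrho=cn^{13/4}$ good cells.

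For a good cell $C$, the set $\partial C\cap W_\varrho$ consists of two horizontal segments with lengths in $[\ell,2\ell]$. With probability at least $1/2$, no Poisson line of the $j$th layer of its component tessellation meets $C\cap W_\varrho$. On this event, condition on everything except the shifts $z_i$ of the copy of $Y'$ covering $C\cap W_\varrho$. The contribution of $C$ to $Z_\varrho$ is then a constant plus independent counts $N_1,\dots,N_n$, each of size $O(\ell/h)$.

For at least $cn$ indices $i$, the horizontal component of $e_i$ has modulus in $[1/16,1/8]$. For these indices, the projection of $C\cap W_\varrho$ onto $e_i$ has length at most $\ell/4+1$, whereas each period of $P$ contains a gap longer than $\ell/2$. Hence $\mathbb P(N_i=0)\ge1/5$. Since also $\mathbb EN_i\gtrsim\ell/h$, we get $\operatorname{Var}N_i\gtrsim\ell^2/h^2$.

As in the proof of Theorem 5.1(ii), the conditional characteristic function at $s/\varrho$ has modulus at most $\exp(-cs^2n/h^2)$. Given $X$, each good cell thus contributes a factor of modulus at most $1-c's^2n^{-3}$. Consequently,

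$$|\mathbb Ee^{\mathrm isZ_\varrho/\varrho}|\le\exp(-c''s^2n_j^{1/4})+o(1)\to0\qquad(j\to\infty).$$

This holds for every $s\in(0,1]$, which rules out tightness under any centring. $\square$

Two questions are not settled here. Theorems 4.1 and 6.1 use the motion-invariance of $X_0$, and we do not know their sharp anisotropic form. For $k\ge2$, we do not know whether the term $\varrho^{-d/2}$ on the left-hand side of (6.2) can be omitted.
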